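\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Parabolic systems beyond duality]{Nonlinear parabolic systems beyond duality, without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Burczak and Schwarzacher proved that monotone parabolic systems which are linear at infinity are well posed for data in $L^q_\omega$, for every $q\in(1,\infty)$ and every Muckenhoupt weight $\omega\in\A_q$. We give a short proof. The gradient of a solution satisfies a single equation $\xi+\K R(\xi)=\zeta$, where $\K$ is the solution operator of the linear system at infinity and $R$ grows sublinearly. Along an approximating sequence, $R$ is uniformly close to fields bounded in $L^\infty$, and so the ordinary energy identity suffices to identify the nonlinear limit. Neither Lipschitz truncation nor the biting lemma is needed. The weighted bound for $\K$ is deduced from the unweighted one by an argument that treats the interior and the boundary together.
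\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^1$ domain, let $Q_T=\Omega\times(0,T)$ and write $z=(x,t)$. This note concerns the system
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_tu-\dv A(z,\nabla u)&=-\dv f&&\text{in }Q_T,\\
u&=g&&\text{on the parabolic boundary of }Q_T,
\end{aligned}
\end{equation}
for $u:Q_T\to\R^N$. The nonlinearity $A$ is monotone and behaves like a linear map $\tilde A(z)$ for large gradients.

If $f$ is not square integrable, the solution cannot serve as a test function, and the theory of monotone operators does not apply. Nevertheless, Bul\'{\i}\v{c}ek, Burczak and Schwarzacher \cite{BBS} obtained existence, optimal estimates and uniqueness for $f\in L^q$ with any $q\in(1,\infty)$, and also in weighted spaces. Our purpose is to reach their theorem by a much shorter route.

The main difficulty is to pass to the weak limit in $A(z,\nabla u_k)$ for approximate solutions $u_k$. In \cite{BBS} this is done by truncating $u_k-u$, which has to respect both the gradient structure and the time derivative. We truncate instead the \emph{right-hand side} of the linear system that $u_k-u$ solves. A right-hand side obeys no differential constraint, so it can be truncated pointwise. The error is uniformly small because $A-\tilde A$ grows sublinearly.

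\subsection{Context and related results}
The elliptic version of the theorem is due to Bul\'{\i}\v{c}ek, Diening and Schwarzacher \cite{BDS}. They identify the limit by a weighted biting div--curl lemma, proved by Lipschitz truncation. Variants of this tool are used in \cite{BBS16,AkM}. The parabolic proof in \cite{BBS} combines the biting lemma with a weighted refinement of the parabolic Lipschitz truncation of \cite{KL,DSSV}.

From \cite{BDS,BBS} we keep the comparison with $\tilde A$, the weights built from maximal functions and their truncations, Minty's trick in a weighted $L^2$ space, and the uniqueness argument. Our contribution is Lemma~\ref{lem:energy} and its application, which replace the whole truncation and biting argument. That lemma is a statement of compensated compactness in the sense of Murat and Tartar \cite{Mur}. Truncating a field and then restoring a differential constraint by a linear operator is a known device in that area; see Fonseca and M\"uller \cite{FM}.

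Like \cite{BBS}, we need a weighted estimate for linear systems, Theorem~\ref{thm:lin}. This estimate is not new: see \cite[Theorem 4.1]{BBS}, and Dong and Kim \cite{DK18} for more general systems. We prove it in full, starting from the unweighted $L^p$ theory, which is also the starting point of \cite{BBS}. We adapt Shen's elliptic scheme \cite{Shen}, in which $L^p$ bounds give reverse H\"older inequalities and these give weighted bounds. The good-$\lambda$ argument for the second step is that of Auscher and Martell \cite[Section 3]{AM}, with roots in \cite{CP}. In this way we do not have to freeze coefficients, flatten the boundary, or patch interior and boundary estimates together.

\emph{Paper structure:} The remainder of this section states the hypotheses and the theorem. Section~\ref{sec:aux} lists the standard facts that we quote. Section~\ref{sec:lin} contains the linear estimate, Section~\ref{sec:energy} the convergence lemma, and Section~\ref{sec:proof} the proof of the theorem.

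\subsection{Assumptions}
We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\omega}$ for the norms of $L^p=L^p(Q_T)$ and $L^p_\omega=L^p(Q_T,\omega\,dz)$, and we set $V^p=L^p(0,T;W^{1,p}_0(\Omega;\R^N))$. The variable $z$ is often omitted from $A$.

\begin{assumption}\label{ass:A}
The map $A:Q_T\times\R^{n\times N}\to\R^{n\times N}$ is Carath\'eodory. There are $c_0,c_1,c_2>0$ such that, for a.e.\ $z$ and all $X,Y$,
\[
A(X)\cdot X\ge c_0|X|^2-c_2,\qquad |A(X)|\le c_1|X|+c_2,\qquad (A(X)-A(Y))\cdot(X-Y)\ge0 .
\]
There is a tensor $\tilde A$, continuous on $\overline{Q_T}$, with $\tilde A(z)X\cdot X\ge\tilde c_0|X|^2$ for some $\tilde c_0>0$, such that the remainder $R(z,X):=A(z,X)-\tilde A(z)X$ satisfies
\[
\lim_{|X|\to\infty}\esssup_{z\in Q_T}\frac{|R(z,X)|}{|X|}=0 .
\]
\end{assumption}

It follows that for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:sub}
|R(z,X)|\le\eps|X|+C_\eps\qquad\text{for a.e.\ $z$ and all $X$.}
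\end{equation}
The next hypothesis is used only for uniqueness.

\begin{assumption}\label{ass:B}
The map $A(z,\cdot)$ is differentiable outside a fixed ball, and
\[
\lim_{|X|\to\infty}\esssup_{z\in Q_T}|\partial_XR(z,X)|=0 .
\]
\end{assumption}

The initial and boundary values are represented as in \cite{BBS}.

\begin{assumption}\label{ass:C}
We have $g\in L^1(0,T;W^{1,1}(\Omega;\R^N))$, and $\partial_tg=\dv F$ in the sense of distributions for a given $F\in L^1(Q_T;\R^{n\times N})$.
\end{assumption}

\subsection{Weak and very weak solutions}
We call $(v,G)$ an \emph{$L^p$-pair} if $v\in V^p$, $G\in L^p$ and
\[
\int_{Q_T}v\cdot\partial_t\varphi=\int_{Q_T}G\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^1_0(\Omega\times(-\infty,T);\R^N).
\]
Thus $\partial_tv=\dv G$, and $v$ has zero initial and boundary values. Since $\partial\Omega$ is Lipschitz, an $L^1$-pair with $\nabla v,G\in L^p$ is an $L^p$-pair.

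A function $u$ is a \emph{solution} of \eqref{eq:sys} with data $(g,F,f)$ if
\begin{equation}\label{eq:weak}
\big(u-g,\ A(\nabla u)-f-F\big)\quad\text{is an $L^1$-pair.}
\end{equation}
This is the definition of \cite{BBS}, where $u$ is called weak if $\nabla u\in L^2$ and very weak otherwise.

\subsection{Uniqueness}
We say that $(g_1,F_1)$ and $(g_2,F_2)$ are \emph{equivalent} if $(g_1-g_2,F_1-F_2)$ is an $L^1$-pair, so that they describe the same initial and boundary values. Uniqueness will hold across equivalent representations.

\subsection{Results}
The following is \cite[Theorem 1.7]{BBS}. For $\omega\equiv1$ it gives \cite[Theorem 1.4]{BBS}. The classes $\A_q$ are recalled in Section~\ref{sec:aux}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:A} and \ref{ass:C} hold. Let $q\in(1,\infty)$, $\omega\in\A_q$ and $f,F,\nabla g\in L^q_\omega$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:sys} has a solution with $\nabla u\in L^q_\omega$.
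\item[(ii)] Every solution with $\nabla u\in L^s$ for some $s>1$, in particular the one in \textup{(i)}, satisfies
\begin{equation}\label{eq:est}
\omega(Q_T)^{1/q}\|u-g\|_{V^1}+\|\nabla u\|_{q,\omega}\le C\,\big\|1+|f|+|F|+|\nabla g|\big\|_{q,\omega}.
\end{equation}
Here $C$ depends only on $n,N,q,\Omega,T$, the quantities in Assumption~\ref{ass:A} and an upper bound for $[\omega]_q$.
\item[(iii)] Let Assumption~\ref{ass:B} hold as well. If $u_1,u_2$ are solutions with the same $f$ and equivalent $(g_i,F_i)$, and $\nabla u_1,\nabla u_2\in L^s$ for some $s>1$, then $u_1=u_2$.
\end{enumerate}
\end{theorem}

\begin{rem}
We have made explicit two points that are tacit in \cite{BBS}. First, \eqref{eq:est} is written so as to be invariant under multiplication of $\omega$ by a constant. It takes the form given in \cite{BBS} when $\omega(Q_T)=1$.

Second, \cite[Assumption 1.1]{BBS} lists only $\tilde A\in L^\infty$. The proof there applies a linear theorem that requires $\tilde A$ to be continuous, and continuity is assumed in \cite{BDS}. For merely bounded $\tilde A$ the statement is false, by Meyers' example \cite{Mey}. Indeed, on the unit disc in $\R^2$ take $N=1$, $R=0$ and
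\[
\tilde A=\tfrac14I+\tfrac34\,\frac{x\otimes x}{|x|^2},\qquad g=tx_1,\qquad F=(\tfrac12x_1^2,0),\qquad f=(-\tfrac23|x|^{3/2},0).
\]
The data are bounded, but the unique solution with $\nabla u\in L^2$ is $u=t|x|^{-1/2}x_1$, and $\nabla u\notin L^4$. In our proof, continuity of $\tilde A$ is used only through Lemma~\ref{lem:Lp}.
\end{rem}

\section{Definitions and auxiliary results}\label{sec:aux}

\subsection{Muckenhoupt weights and the maximal function}
Put $d=n+2$. A \emph{cylinder} of radius $r$ is a set
\[
Q=Q_r(z)=\{(y,\tau):|y-x|_\infty<r,\ |\tau-t|<r^2\},
\]
that is, a ball for the parabolic metric. We write $\kappa Q=Q_{\kappa r}(z)$, and $v_Q=\fint_Qv$ for the mean value. Let $M$ be the uncentred maximal operator over cylinders. Functions on $Q_T$ are extended by zero unless we say otherwise.

A weight $\omega$ on $\R^{n+1}$ belongs to $\A_q$ if
\[
[\omega]_q:=\sup_Q\Big(\fint_Q\omega\Big)\Big(\fint_Q\omega^{1-q'}\Big)^{q-1}<\infty,
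\]
and to $\A_1$ if $M\omega\le C\omega$ a.e. Round or backward cylinders give the same classes. We use the following classical facts; see \cite[Chapter V]{Stein}, \cite{Cal} for the parabolic metric, and \cite{CR} for (c).

\begin{lemma}\label{lem:Ap}
Let $q\in(1,\infty)$ and $\omega\in\A_q$. There are $a\in(1,q)$, $\delta\in(0,1)$ and $C$, depending only on $n$, $q$ and an upper bound for $[\omega]_q$, such that:
\begin{enumerate}
\item[(a)] $M$ has norm at most $C$ on $L^{q/a}_\omega(\R^{n+1})$, and $L^q_\omega(Q_T)\hookrightarrow L^a(Q_T)$;
\item[(b)] $\omega\in L^{1+\delta}_{\rm loc}$, and $\omega(E)\le C(|E|/|Q|)^\delta\omega(Q)$ for measurable $E\subset Q$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] if $\xi\in L^1(\R^{n+1})$ and $0<\theta<1$, then $(1+M\xi)^\theta\in\A_1$, and hence $(1+M\xi)^{-\theta(q-1)}\in\A_q$.
\end{enumerate}
\end{lemma}

By (c) with $\theta=(q-s)/(q-1)$, and since $|\xi|\le M\xi$ a.e.,
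\begin{equation}\label{eq:sigma}
\xi\in L^s,\ 1<s<q\quad\Longrightarrow\quad\sigma:=(1+M\xi)^{s-q}\in\A_q\ \text{ and }\ \xi\in L^q_\sigma .
\end{equation}
The definition of $[\,\cdot\,]_q$ gives directly
\begin{equation}\label{eq:min}
[\min(\omega_1,\omega_2)]_q\le2^{q-1}\max([\omega_1]_q,[\omega_2]_q).
\end{equation}
H\"older's inequality on a cylinder containing $Q_T$ gives
\begin{equation}\label{eq:emb}
\omega(Q_T)^{1/q}\|h\|_1\le C(\Omega,T)\,[\omega]_q^{1/q}\|h\|_{q,\omega}.
\end{equation}

\subsection{Standard parabolic tools}
From now on, constants may depend on $n,N,\Omega,T$ and $\tilde A$ without mention. They never depend on a cylinder.

The first result is the unweighted $L^p$ theory for continuous coefficients on $C^1$ domains. It is the second-order case of \cite[Theorem 2.10 and Remark 2.3]{DK11}.

\begin{lemma}\label{lem:Lp}
Let $p\in(1,\infty)$ and $h\in L^p$. There is exactly one $v$ such that $(v,\tilde A\nabla v-h)$ is an $L^p$-pair, and $\|\nabla v\|_p\le C_p\|h\|_p$.
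\end{lemma}

By uniqueness, $v$ does not depend on $p$. We define the linear operator
\[
\K h:=\nabla v,\qquad h\in\textstyle\bigcup_{p>1}L^p .
\]
After reversing time, the lemma also applies to the backward system with the transposed tensor $\tilde A^*$.

The second result is the usual $L^2$ theory; see \cite[Chapters 23 and 30]{Zei}.

\begin{lemma}\label{lem:L2}
\textup{(a)} If $S$ is a Carath\'eodory map satisfying the three inequalities imposed on $A$ in Assumption~\ref{ass:A}, there is $v$ such that $(v,S(\nabla v))$ is an $L^2$-pair.

\textup{(b)} If $(v,G)$ is an $L^2$-pair, then $v\in C([0,T];L^2(\Omega))$, $v(0)=0$, and for $t\le T$ and $\eta\in C_0^\infty(Q_T)$,
\begin{gather}
\frac12\int_\Omega|v(t)|^2+\int_0^t\!\!\int_\Omega G\cdot\nabla v=0,\label{eq:en}\\
\int_{Q_T}(G\cdot\nabla v)\,\eta=\int_{Q_T}\tfrac12|v|^2\partial_t\eta-G\cdot(\nabla\eta\otimes v).\label{eq:locen}
\end{gather}
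\end{lemma}

\section{Linear theory}\label{sec:lin}

\begin{theorem}\label{thm:lin}
Let $q\in(1,\infty)$ and $\omega\in\A_q$. Then $\|\K h\|_{q,\omega}\le C\|h\|_{q,\omega}$ for all $h\in L^q_\omega$. The constant depends on $\omega$ only through an upper bound for $[\omega]_q$.
\end{theorem}

The proof uses two lemmas. For $1<a<d$ we define $a^*$ by $1/a^*=1/a-1/d$.

\subsection{A Sobolev--Poincar\'e inequality}
The first lemma is of a familiar kind. We derive it by telescoping, as in \cite{HK}, and by Hedberg's estimate \cite{Hed}. The reflection in time is the one used in \cite{BBS}.

\begin{lemma}\label{lem:SP}
Let $1<a<d$, let $(v,G)$ be an $L^a$-pair, and put $H=|\nabla v|+|G|$. For each cylinder $Q$ there is $c\in\R^N$, with $c=0$ unless $Q\subset\Omega\times(0,\infty)$, such that
\[
\|v-c\|_{L^{a^*}(Q\cap Q_T)}\le C\|H\|_{L^a(11Q\cap Q_T)}.
\]
In particular, $\|v\|_{a^*}\le C\|H\|_a$.
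\end{lemma}

\begin{proof}
Extend $v$ and $G$ by zero to $\R^n\times(-\infty,T)$. Then reflect them across $t=T$, evenly for $v$ and oddly for $G$, and extend $H$ accordingly. Now $\partial_tv=\dv G$ in $\Omega\times\R$. We claim that, for every cylinder $P=B\times I$ of radius $\rho$,
\begin{equation}\label{eq:poinc}
\fint_P|v-v_P|\le C\rho\fint_{2P}H.
\end{equation}
If $B\not\subset\Omega$, then $v(\cdot,t)$ vanishes on a fixed fraction of $2B$, because $\Omega$ is a bounded Lipschitz domain. So \eqref{eq:poinc} follows from Poincar\'e's inequality on each time slice.

If $B\subset\Omega$, choose $\psi\in C_0^\infty(B)$ with $\int\psi=1$ and $|\psi|+\rho|\nabla\psi|\le C\rho^{-n}$. Put $\mu(t)=\int v(x,t)\psi(x)\,dx$. Poincar\'e's inequality on slices and the equation give, respectively,
\[
\fint_P|v-\mu|\le C\rho\fint_P|\nabla v|,\qquad \int_I|\mu'|\le\int_P|G||\nabla\psi|\le C\rho\fint_P|G|,
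\]
and \eqref{eq:poinc} follows again.

Let $Q$ have radius $r$, and put $H_0=H\chi_{10Q}$. For a Lebesgue point $z\in2Q$ of $v$, apply \eqref{eq:poinc} to the cylinders $Q_{\rho_j}(z)$ with $\rho_j=2^{2-j}r$, $j\ge0$. The first of them contains $2Q$, and all their doubles lie in $10Q$. With norms taken over $\R^{n+1}$, telescoping yields
\[
|v(z)-v_{2Q}|\le C\sum_{j\ge0}\min\big\{\rho_jMH_0(z),\ \rho_j^{1-d/a}\|H_0\|_{L^a}\big\}
\le C\,MH_0(z)^{1-a/d}\,\|H_0\|_{L^a}^{a/d}.
\]
Since $(1-a/d)a^*=a$, the maximal theorem gives
\[
\|v-v_{2Q}\|_{L^{a^*}(2Q)}\le C\|H\|_{L^a(10Q)}.
\]
If $Q\subset\Omega\times(0,\infty)$, we take $c=v_{2Q}$. Otherwise $v$ vanishes on a fixed fraction of $2Q$, so the same bound holds with $0$ in place of $v_{2Q}$.

Finally, we may assume that $Q$ meets $Q_T$. Then the mirror image of $10Q\cap\{t>T\}$ lies in $11Q$, so $\|H\|_{L^a(10Q)}\le2\|H\|_{L^a(11Q\cap Q_T)}$. For the last assertion take $Q\supset\overline{Q_T}$.
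\end{proof}

\subsection{A reverse H\"older inequality}
In the next lemma the cylinder has arbitrary size and position.

\begin{lemma}\label{lem:RH}
Let $1<a<b<\infty$. There are $\kappa\ge1$ and $C$ such that, whenever $h\in L^\infty$ vanishes on $\kappa Q$,
\[
\Big(\fint_Q|\K h|^b\Big)^{1/b}\le C\Big(\fint_{\kappa Q}|\K h|^a\Big)^{1/a}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $a<d$ and $b=a^*$, with $\kappa=22$. Finitely many applications of this case, together with H\"older's inequality, give the rest.

Let $\K h=\nabla v$ and let $r$ be the radius of $Q$. Take $c$ from Lemma~\ref{lem:SP} for the cylinder $2Q$. As $h=0$ on $22Q$, that lemma and H\"older's inequality give
\begin{equation}\label{eq:vc}
r^{-1}\|v-c\|_{L^a(2Q\cap Q_T)}+\|v-c\|_{L^b(2Q\cap Q_T)}\le C\|\nabla v\|_{L^a(22Q)}.
\end{equation}
Choose $\eta\in C_0^\infty(2Q)$ with $\eta=1$ on $Q$ and $r|\nabla\eta|+r^2|\partial_t\eta|\le C$. By the choice of $c$, the function $w=\eta(v-c)$ belongs to $V^2$ and has zero initial value. It solves
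\[
\partial_tw-\dv(\tilde A\nabla w)=e_0-\dv e_1,
\]
where
\[
e_0=(v-c)\partial_t\eta-(\tilde A\nabla v)^{\top}\nabla\eta,\qquad e_1=\tilde A\big(\nabla\eta\otimes(v-c)\big).
\]
By \eqref{eq:vc}, $\|e_0\|_a+\|e_1\|_b\le Cr^{-1}\|\nabla v\|_{L^a(22Q)}$.

Given $\psi\in L^\infty$, let $\varphi\in V^2$ solve $-\partial_t\varphi=\dv(\tilde A^*\nabla\varphi-\psi)$ with $\varphi(T)=0$. We have $1<b'<d$ and $(b')^*=a'$. So Lemmas~\ref{lem:Lp} and~\ref{lem:SP}, with time reversed, give
\[
\|\nabla\varphi\|_{b'}+\|\varphi\|_{a'}\le C\|\psi\|_{b'}.
\]
Both $w$ and $\varphi$ are in the energy class, so each may be used to test the equation of the other. Therefore
\[
\int_{Q_T}\nabla w\cdot\psi=\int_{Q_T}e_0\cdot\varphi+e_1\cdot\nabla\varphi\le Cr^{-1}\|\nabla v\|_{L^a(22Q)}\|\psi\|_{b'}.
\]
Hence $\|\nabla v\|_{L^b(Q)}\le Cr^{-1}\|\nabla v\|_{L^a(22Q)}$. This is the claim, since $d/a-d/b=1$.
\end{proof}

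\subsection{Proof of Theorem~\ref{thm:lin}}
Take $a$ and $\delta$ from Lemma~\ref{lem:Ap}. Bounded fields are dense in $L^q_\omega\hookrightarrow L^a$, and $\K$ is continuous on $L^a$. We may therefore assume $h\in L^\infty$. Put
\[
p=q/a,\qquad m=(p+1)/\delta,\qquad U=|\K h|^a,\qquad H=|h|^a,\qquad O_\lambda=\{MU>\lambda\}.
\]
We show that for all $L>5^d$ and $\lambda>0$, with $C$ independent of both,
\begin{equation}\label{eq:good}
\omega(O_{L\lambda})\le CL^{-p-1}\omega(O_\lambda)+\omega(\{MH>L^{-m}\lambda\}).
\end{equation}

Consider the nested dyadic grids of cylinders of radii $2^{-j}$, $j\in\mathbb Z$. The set $O_\lambda$ is open and has finite measure. Up to a null set, it is thus the disjoint union of the maximal dyadic cylinders that it contains. Fix such a cylinder $D$, and suppose that $MH\le L^{-m}\lambda$ at some point of $D$.

Put $Q=3D$. It contains the dyadic parent of $D$, and hence a point $z_0$ with $MU(z_0)\le\lambda$. A cylinder $P$ that meets $D$ either lies in $Q$, or has radius at least that of $D$. In the latter case $z_0\in5P$, so $\fint_PU\le5^d\lambda$. Consequently
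\begin{equation}\label{eq:local}
D\cap O_{L\lambda}\subset\{M(U\chi_Q)>L\lambda\}.
\end{equation}

Let $\kappa$ be given by Lemma~\ref{lem:RH} for $b=am$. Set $h_1=h\chi_{\kappa Q}$, $h_2=h-h_1$ and $U_i=|\K h_i|^a$. Lemmas~\ref{lem:Lp} and~\ref{lem:RH} give
\begin{gather*}
\int U_1\le C\int_{\kappa Q}H\le CL^{-m}\lambda|D|,\\
\Big(\fint_QU_2^m\Big)^{1/m}\le C\fint_{\kappa Q}U_2\le C\fint_{\kappa Q}(U+U_1)\le C\lambda,
\end{gather*}
where the last step uses $z_0\in\kappa Q$. Since $U\le2^a(U_1+U_2)$, the inclusion \eqref{eq:local} and the weak $(1,1)$ and $(m,m)$ bounds for $M$ yield
\[
|D\cap O_{L\lambda}|\le\frac{C}{L\lambda}\int U_1+\frac{C}{(L\lambda)^m}\int_QU_2^m\le CL^{-m}|D|.
\]
By Lemma~\ref{lem:Ap}(b), $\omega(D\cap O_{L\lambda})\le CL^{-p-1}\omega(D)$. The remaining maximal cylinders lie in $\{MH>L^{-m}\lambda\}$, so summation proves \eqref{eq:good}.

Multiplying \eqref{eq:good} by $pL^p\lambda^{p-1}$ and integrating in $\lambda$, we obtain
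\[
\int_{\R^{n+1}}(MU)^p\omega\le\frac CL\int_{\R^{n+1}}(MU)^p\omega+L^{(m+1)p}\int_{\R^{n+1}}(MH)^p\omega .
\]
The left side is finite by Lemma~\ref{lem:Ap}(a), because $\K h$ lies in every $L^b$ with $b<\infty$ and $\omega\in L^{1+\delta}_{\rm loc}$. We fix $L$ large and absorb the first term on the right. Then $U\le MU$ and Lemma~\ref{lem:Ap}(a) give $\int U^p\omega\le C\int H^p\omega$, as required. \qed

\section{Convergence of the weighted energy}\label{sec:energy}

Fix a bounded weight $\sigma\in\A_2$ and define
\[
\E(h)=\int_{Q_T}(\tilde A\K h-h)\cdot\K h\;\sigma,\qquad h\in L^2_\sigma .
\]
By Theorem~\ref{thm:lin}, $\E$ is a bounded quadratic form, so that
\begin{equation}\label{eq:cont}
|\E(h)-\E(\tilde h)|\le C\|h-\tilde h\|_{2,\sigma}\big(\|h\|_{2,\sigma}+\|\tilde h\|_{2,\sigma}\big).
\end{equation}
The following lemma takes the place of the Lipschitz truncation.

\begin{lemma}\label{lem:energy}
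Let $h_k\wto0$ in $L^2_\sigma$. Suppose that for every $\eps>0$ there are fields $b_k$ with
\[
\sup_k\|b_k\|_\infty<\infty\qquad\text{and}\qquad\sup_k\|h_k-b_k\|_{2,\sigma}\le\eps .
\]
Then $\E(h_k)\to0$.
\end{lemma}

\begin{proof}
Assume first that $h_k\wto0$ weakly$^*$ in $L^\infty$. Write $\K h_k=\nabla v_k$ and $G_k=\tilde A\nabla v_k-h_k$. By Lemma~\ref{lem:Lp}, $\nabla v_k$ and $G_k$ are bounded in $L^4$, and $v_k\wto0$ in $V^2$. As $\partial_tv_k=\dv G_k$, the Aubin--Lions lemma gives $v_k\to0$ in $L^2$. Hence \eqref{eq:locen} shows that
\[
\int_{Q_T}(G_k\cdot\nabla v_k)\,\eta\to0\qquad\text{for all }\eta\in C_0^\infty(Q_T).
\]
The products $G_k\cdot\nabla v_k$ are bounded in $L^2$, so this holds for all $\eta\in L^2$. The choice $\eta=\sigma$ gives $\E(h_k)\to0$.

In the general case, fix $\eps\in(0,1)$. Pass to a subsequence along which $|\E(h_k)|$ tends to its upper limit and $b_k\wto b$ weakly$^*$ in $L^\infty$. Then $b_k-h_k\wto b$ in $L^2_\sigma$, so $\|b\|_{2,\sigma}\le\eps$ and
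\[
\|h_k-(b_k-b)\|_{2,\sigma}\le2\eps .
\]
The first case gives $\E(b_k-b)\to0$. By \eqref{eq:cont}, $\limsup|\E(h_k)|\le C\eps$ with $C$ independent of $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Reduction to an equation for the gradient}
We collect all the data in the single field
\[
\zeta:=\nabla g+\K(f+F-\tilde A\nabla g).
\]
By Theorem~\ref{thm:lin},
\begin{equation}\label{eq:zeta}
\|\zeta\|_{q,\omega}\le C\big\||f|+|F|+|\nabla g|\big\|_{q,\omega}.
\end{equation}
The flux in \eqref{eq:weak} can be written as
\[
A(\nabla u)-f-F=\tilde A\nabla(u-g)-\big(f+F-\tilde A\nabla g-R(\nabla u)\big).
\]
Recall from Lemma~\ref{lem:Ap}(a) that $f,F,\nabla g\in L^a$ for some $a>1$. So if $u$ is a solution and $\xi=\nabla u\in L^s$ for some $s>1$, Lemma~\ref{lem:Lp} gives
\begin{equation}\label{eq:H}
\xi+\K R(\xi)=\zeta .
\end{equation}
Conversely, let $\xi\in L^s$ solve \eqref{eq:H}, and take $v$ from Lemma~\ref{lem:Lp} with $h=f+F-\tilde A\nabla g-R(\xi)$. Then $u=g+v$ has gradient $\xi$ and is a solution.

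\subsection{Uniform estimates}
One lemma provides the estimate \eqref{eq:est}, the bounds for the approximations, and the main step of uniqueness. In it, $q$, $\omega$ and $\zeta$ are arbitrary.

\begin{lemma}\label{lem:abs}
Let $q\in(1,\infty)$, $\omega\in\A_q$ and $\zeta\in L^q_\omega$. Suppose that $\xi,h\in L^s$ for some $s>1$, and that
\[
\xi+\K h=\zeta,\qquad |h|\le\eps|\xi|+C_\eps\quad\text{for every }\eps>0 .
\]
Then $\|\xi\|_{q,\omega}\le C\|1+|\zeta|\|_{q,\omega}$, where $C$ depends only on $q$, the function $\eps\mapsto C_\eps$ and an upper bound for $[\omega]_q$.
\end{lemma}

\begin{proof}
If $\xi\in L^q_\omega$, Theorem~\ref{thm:lin} gives
\[
\|\xi\|_{q,\omega}\le\|\zeta\|_{q,\omega}+C\eps\|\xi\|_{q,\omega}+CC_\eps\|1\|_{q,\omega},
\]
and we choose $\eps=1/(2C)$.

It remains to show that $\xi\in L^q_\omega$. We may assume $s<q$. Take $\sigma$ from \eqref{eq:sigma} and put $\omega_j=\min(\omega,j\sigma)$. Then $\xi\in L^q_{\omega_j}$, and $[\omega_j]_q$ is bounded uniformly in $j$ by \eqref{eq:min}. The case already proved therefore bounds $\|\xi\|_{q,\omega_j}$ uniformly in $j$. Since $\omega_j\uparrow\omega$ a.e., monotone convergence finishes the proof.
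\end{proof}

Apply the lemma to \eqref{eq:H} with $h=R(\xi)$, using \eqref{eq:sub} and \eqref{eq:zeta}. This bounds $\|\nabla u\|_{q,\omega}$ as claimed in \eqref{eq:est}. The bound for $u-g$ follows from \eqref{eq:emb} and Poincar\'e's inequality. Part (ii) is proved, and for part (i) it is now enough to solve \eqref{eq:H} in some $L^s$ with $s>1$.

\subsection{Approximate problems and weak limits}
Choose $s\in(1,2)$ with $\zeta\in L^s$, and put $\sigma=(1+M\zeta)^{s-2}\le1$. By \eqref{eq:sigma}, $\sigma\in\A_2$ and $\zeta\in L^2_\sigma$. The bounded fields $\zeta_k=\zeta\chi_{\{|\zeta|\le k\}}$ converge to $\zeta$ in $L^2_\sigma$.

Lemma~\ref{lem:L2}(a), applied to $S(X)=A(\zeta_k+X)-\tilde A\zeta_k$, gives an $L^2$-pair $(v_k,S(\nabla v_k))$. Put $\xi_k=\zeta_k+\nabla v_k$. Then $S(\nabla v_k)=\tilde A\nabla v_k+R(\xi_k)$, which means that
\[
\xi_k+\K R(\xi_k)=\zeta_k .
\]
By Lemma~\ref{lem:abs}, $\xi_k$ is bounded in $L^2_\sigma$. Along a subsequence,
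\[
\xi_k\wto\xi,\qquad R(\xi_k)\wto\overline R,\qquad A(\xi_k)\wto\overline A:=\tilde A\xi+\overline R\qquad\text{in }L^2_\sigma .
\]
Since $\K$ is bounded and linear on $L^2_\sigma$, we have $\xi+\K\overline R=\zeta$.

\subsection{Identification of the nonlinear limit}
The fields $h_k=\overline R-R(\xi_k)$ tend weakly to zero in $L^2_\sigma$, and they satisfy the hypothesis of Lemma~\ref{lem:energy}. Indeed, by \eqref{eq:sub}, $R(\xi_k)$ is the sum of a field bounded by $C_\eps$ and a field bounded by $\eps|\xi_k|$. The latter has $L^2_\sigma$ norm at most $C\eps$. The fixed field $\overline R$ is an $L^2_\sigma$ limit of bounded fields. Hence $\E(h_k)\to0$.

Subtracting the equations for $\xi_k$ and $\xi$, we find
\[
\xi_k-\xi=\K h_k+(\zeta_k-\zeta),\qquad A(\xi_k)-\overline A=\tilde A\K h_k-h_k+\tilde A(\zeta_k-\zeta).
\]
As $\zeta_k\to\zeta$ strongly in $L^2_\sigma$,
\[
\int_{Q_T}(A(\xi_k)-\overline A)\cdot(\xi_k-\xi)\,\sigma=\E(h_k)+o(1)\to0 .
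\]
Minty's trick now applies. For every $\theta\in L^2_\sigma$, monotonicity gives
\[
0\le\lim_{k\to\infty}\int_{Q_T}(A(\xi_k)-A(\theta))\cdot(\xi_k-\theta)\,\sigma=\int_{Q_T}(\overline A-A(\theta))\cdot(\xi-\theta)\,\sigma .
\]
Take $\theta=\xi-\tau\psi$ with $\psi\in L^2_\sigma$, divide by $\tau$ and let $\tau\downarrow0$. Dominated convergence gives $\int(\overline A-A(\xi))\cdot\psi\,\sigma\ge0$ for all $\psi$. Thus $\overline A=A(\xi)$, that is, $\overline R=R(\xi)$.

So $\xi$ solves \eqref{eq:H}. By Lemma~\ref{lem:Ap}(a) it lies in $L^a$ for some $a>1$, and part (i) follows.

\subsection{Uniqueness}
Given $\eps>0$, Assumption~\ref{ass:B} provides a ball outside which $|\partial_XR|\le\eps$. A segment meets this ball in at most one subsegment, and $R$ is bounded on the ball. Integrating along the segment from $X$ to $Y$, we get\footnote{For fixed $X,Y$, Fubini's theorem shows that for a.e.\ $z$ the derivative bound holds a.e.\ on the part of the segment outside the ball. This suffices for a differentiable function. Continuity in $X,Y$ then gives a common null set.}
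\begin{equation}\label{eq:diff}
|R(z,X)-R(z,Y)|\le\eps|X-Y|+C'_\eps\qquad\text{for a.e.\ $z$ and all $X,Y$.}
\end{equation}

Let $u_1,u_2$ be as in (iii), and put
\[
w=u_1-u_2,\qquad h=R(\nabla u_1)-R(\nabla u_2),\qquad G=A(\nabla u_1)-A(\nabla u_2)=\tilde A\nabla w+h .
\]
Subtract the two pairs \eqref{eq:weak} and add the pair $(g_1-g_2,F_1-F_2)$. This shows that $(w,G)$ is an $L^1$-pair, hence an $L^s$-pair, and so $\nabla w+\K h=0$.

By \eqref{eq:diff}, Lemma~\ref{lem:abs} applies with $\xi=\nabla w$, $\zeta=0$, $q=2$ and $\omega\equiv1$. It gives $\nabla w\in L^2$, and then $G\in L^2$ by \eqref{eq:diff}. Thus $(w,G)$ is an $L^2$-pair. Monotonicity gives $G\cdot\nabla w\ge0$, and \eqref{eq:en} forces $w=0$. This proves (iii). \qed

\end{document}
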